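\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Limits on inverse magnetic catalysis in thermal quark-meson models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the chiral order parameter of the two-flavor quark-meson model in a constant magnetic field $B$. They hold at any pion mass, for any order of the transition and for every Polyakov loop potential. With a fixed mesonic potential and an arbitrary Yukawa coupling $g(B)$, the condensate of the usual mean-field model exceeds its vacuum value up to $T_*=\kappa\sqrt{eB}$, where the optimal constant satisfies $0.214<\kappa<0.235$. When the Dirac sea is included and all couplings depend on $B$, the constituent mass obeys $M^2(B,T)\geq M^2(B,0)-CT^2$. In the renormalized model the best constant is $C=\pi^2\ee^{1-2\gamma}$. One may take $C=\pi^2$ in cutoff models, including the PNJL model, and $C=\pi^2+g^2/4$ when pion fluctuations are resummed by a large-$N$ renormalization group flow. These models can therefore reach the transition temperature found on the lattice at $eB=9$~GeV$^2$ only if the zero-temperature constituent mass falls below its vacuum value. Conversely, we construct field-dependent couplings that produce any prescribed transition line in the chiral limit.
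\end{abstract}

\maketitle

\section{Introduction}

A constant magnetic field adds a control parameter to quantum chromodynamics (QCD) without creating a sign problem, so that effective models can be confronted with the lattice throughout the $T$--$B$ plane. Simulations with physical quark masses find that the field enhances the chiral condensate at low temperature, reduces it in the transition region, and lowers the transition temperature $T_c$ \cite{Bali1,Bali2,BEK}. This inverse magnetic catalysis extends to very strong fields. From about $155$~MeV at $B=0$, $T_c$ is estimated to fall to $(98\pm3)$~MeV at $eB=4$~GeV$^2$ and to $(63\pm5)$~MeV at $eB=9$~GeV$^2$ \cite{DElia} (see Ref.~\cite{BE} for a recent review).

Local chiral models with constant parameters predict the opposite trend \cite{Mizher,Shi,Andersen}, and a common remedy is to let the parameters depend on $B$. Fraga, Mintz and Schaffner-Bielich \cite{FMS} tested this remedy numerically in the quark-meson (QM) model and in its Polyakov loop extension (PQM). They varied either the Yukawa coupling $g$ or the scale $T_0$ of the Polyakov loop potential, and could not obtain the lattice behavior with a crossover. Andersen, Naylor and Tranberg \cite{ANT} confirmed the result for $T_0(B)$ with the functional renormalization group, but found that the effect of $g(B)$ changes sign with the regularization. In the Nambu--Jona-Lasinio (NJL) and PNJL models a decreasing coupling does lower $T_c$ \cite{Farias,Ferreira}. Endr\H{o}di and Mark\'o \cite{EM} obtained the lattice trend from a constituent mass that decreases with $B$, and Kojo and Su \cite{KS} had argued qualitatively that a falling $T_c$ calls for a mass gap that does not grow. The analytic relations between $T_c$ and the gap known to us \cite{GS,FIW}, such as the BCS ratio $\ee^\gamma/\pi$, refer to a given interaction in the lowest Landau level.

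In this paper we replace parameter scans by inequalities that include all Landau levels. We first let $g$ and the entire Polyakov loop potential vary simultaneously, with no assumption on the order of the transition. This yields a proof of the strong-field obstruction seen in Ref.~\cite{FMS}, in a stronger form and with an optimal constant. We then let every coupling depend on $B$, and find that the constituent mass at $T=0$ still limits how early chiral symmetry can be restored. This second bound is sharp in the renormalized model. With other constants, it survives both a cutoff and the resummation of pion fluctuations.

Section II presents the effective potential and the properties of its thermal kernel. Section III treats a fixed mesonic potential, and Section IV a field-dependent one. Pion fluctuations are added in Section V, and Section VI gives our conclusions.

\section{Thermal effective potential in proper-time form}

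The mean-field potential of the PQM model is
\begin{equation}
V=V_{cl}(\sigma)+\mathcal{U}(L,T,B)+\Omega(x,L,T,B),\qquad
V_{cl}=\frac{m^2}{2}\sigma^2+\frac{\lambda}{4}\sigma^4-h\sigma ,
\end{equation}
where $x=M^2=g^2\sigma^2$ and $h\geq0$, so that we may take $\sigma\geq0$. The Polyakov loop $L\in SU(3)$ has eigenvalues $\ee^{i\phi_j}$, and its potential $\mathcal{U}$ is arbitrary. The only property of equilibrium that we use is that $\sigma$ is a local minimum of $V$ at fixed $L$. The QM model has $L=1$. The PNJL model with coupling $G_s$ and current mass $m_0$ is the case $g=1$, $\lambda=0$, $m^2=1/2G_s$, $h=m_0/2G_s$.

We write the quark loop as $\partial\Omega/\partial x=-\cN K(x,T)$, with $\cN=N_cN_f/8\pi^2=3/4\pi^2$. Then
\begin{equation}\label{eq:G}
G(x,T)\equiv\frac{\partial V}{\partial x}=W(x)-\cN K(x,T),\qquad
W(x)=\frac{m^2}{2g^2}+\frac{\lambda x}{2g^4}-\frac{h}{2g\sqrt{x}} .
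\end{equation}
In the proper-time representation \cite{BEK,EM}, the part of $K$ induced by $B$ and $T$ is
\begin{equation}\label{eq:J}
J_L(x,T)=\int_0^\infty\frac{ds}{s^2}\,\ee^{-xs}\left[w(s)\,\theta_L(s)-1\right],
\end{equation}
\begin{equation}
w(s)=\frac12\sum_{f=u,d}|q_fB|s\coth(|q_fB|s),\qquad
\theta_L(s)=\frac13\sum_{j=1}^3\sum_{k\in\mathbb{Z}}(-1)^k\ee^{-k^2/4sT^2}\cos k\phi_j ,
\end{equation}
with $q_u=2e/3$ and $q_d=-e/3$. At $T=0$ one has $\theta_L=1$. We write $J$ for $J_L$ at $L=1$. The function $w\geq1$ is nondecreasing and $w/s$ is decreasing. Moreover $(w-1)/s^2$ is nonincreasing, since $(u\coth u-1)/u^2=\sum_{j\geq1}2/(u^2+j^2\pi^2)$.

We consider four treatments of the Dirac sea:
\begin{subequations}
\begin{align}
\text{(A)}\quad K&=J_L ,\\
\text{(B)}\quad K&=J_L+x\ln(x/\mu^2),\\
\text{(C)}\quad K&=\int_0^\infty\frac{ds}{s^2}\,\ee^{-xs}R(s)\,w\,\theta_L ,& R&\geq0,\\
\text{(D)}\quad K&=J_L+\int_0^\infty\frac{ds}{s^2}\,\ee^{-xs}R(s),& R&\geq1-(1+\Lambda^2s)\ee^{-\Lambda^2s}.
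\end{align}
\end{subequations}
The regulator $R\not\equiv0$ is bounded, and $R/s^2$ is integrable. Scheme (A) omits the $B=T=0$ term and is the one used in Ref.~\cite{FMS}.\footnote{At $T=0$, Binet's formula gives $J=\sum_f|q_fB|[\ln\Gamma(z_f)-(z_f-\frac12)\ln z_f+z_f-\frac12\ln2\pi]$, with $z_f=x/2|q_fB|$. This reproduces the derivative of the usual Hurwitz zeta term \cite{Mizher,Andersen}.} Scheme (B) is the renormalized model \cite{ANT,Andersen}. Its potential is unbounded at large $x$, and the physical state is the local minimum. Scheme (C) regulates the whole loop, as in Ref.~\cite{EM}. Scheme (D) cuts off only the $B=T=0$ term, as in Ref.~\cite{ANT}. Its condition on $R$ is an equality for a four-momentum cutoff $\Lambda$, and hence also holds for a three-momentum cutoff, which retains more modes.

All our bounds follow from properties of the thermal kernel. With $t=\pi^2T^2s$ and $\xi=\ee^{-\pi^2/4t}$, its value at $L=1$ is
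\begin{equation}\label{eq:Theta}
\Theta(t)=\sum_{k\in\mathbb{Z}}(-1)^k\xi^{k^2}=4\sqrt{\frac{t}{\pi}}\sum_{n=1,3,5,\dots}\ee^{-n^2t}.
\end{equation}
Every factor of Jacobi's product
\begin{equation}
\sum_k(-1)^k\xi^{k^2}\cos k\phi=\prod_{j\geq1}(1-\xi^{2j})(1-2\xi^{2j-1}\cos\phi+\xi^{4j-2})
\end{equation}
is positive and smallest at $\phi=0$. Therefore
\begin{equation}\label{eq:PL}
\theta_L(s)\geq\Theta(\pi^2T^2s)\qquad\text{for all } L .
\end{equation}
The product also shows that $F=-\ln\Theta$ is a power series in $\xi$ with positive coefficients and no constant term. Thus $\Theta$ decreases from $1$ to $0$, and
\begin{equation}\label{eq:F}
tF'>\frac{\pi^2}{4t}F,\qquad tF'>t-\frac12 ,
\end{equation}
where the second inequality comes from the last form in Eq.~(\ref{eq:Theta}). We need three further facts.

(i) {\it $\Theta(t)>\ee^{-t}$.} For $t\geq\pi/16$ the term $n=1$ in Eq.~(\ref{eq:Theta}) suffices. For smaller $t$, we have $\Theta>1-2\xi>1-32t^2/\pi^4>1-t/2>\ee^{-t}$.

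(ii) {\it The function $t^2\Theta/(1-\Theta)$ is strictly decreasing.} This follows from $tF'>2(1-\Theta)$. For $t\leq\pi^2/8$, Eq.~(\ref{eq:F}) gives $tF'>2F>2(1-\Theta)$. For larger $t$ we have $\Theta>\sqrt{2\pi}\,\ee^{-t}$, so that
\begin{equation}
tF'-2(1-\Theta)>t-\tfrac52+5\ee^{-t}\geq\ln5-\tfrac32>0 .
\end{equation}

(iii) {\it For $0<\eta<1$, the function
\begin{equation}
D_\eta(t)=(1+\eta t)\ee^{-\eta t}-\Theta(t)
\end{equation}
changes sign exactly once, from negative to positive.} It is negative at small $t$ and positive at large $t$, so it suffices to show that $D_\eta'>0$ at every zero. Let $F_\eta=\eta t-\ln(1+\eta t)$, for which $tF_\eta'=\eta^2t^2/(1+\eta t)$. At a zero, $F=F_\eta$ and $D_\eta'=\Theta\,(F'-F_\eta')$. Comparing derivatives shows that $u^2/(1+u)\leq2[u-\ln(1+u)]$ for $u\geq0$. Hence $tF_\eta'\leq2F_\eta=2F<tF'$ at a zero with $t\leq1$. For $t\geq1$ we have $tF_\eta'\leq t^2/(1+t)\leq t-\frac12<tF'$.

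Termwise integration of Eq.~(\ref{eq:Theta}) gives, for $\nu>0$,
\begin{equation}\label{eq:Mellin}
\int_0^\infty dt\,t^{\nu-1}\Theta=\frac{4}{\sqrt\pi}\,\Gamma(\nu+\tfrac12)\,(1-2^{-2\nu-1})\,\zeta(2\nu+1),\qquad
\int_0^\infty\frac{dt}{t^2}(1-\Theta)=\frac23 .
\end{equation}
As $\nu\to0$ the first integral is $1/\nu+\gamma+O(\nu)$, where $\gamma$ is Euler's constant. The same transform of $(1+\eta t)\ee^{-\eta t}$ is $1/\nu+1-\gamma-\ln\eta+O(\nu)$. Together with $\int_0^\infty du\,[1-(1+u)\ee^{-u}]/u^2=1$, this yields
\begin{equation}\label{eq:Dint}
\int_0^\infty\frac{dt}{t}D_\eta=1-2\gamma-\ln\eta,\qquad
\int_0^\infty\frac{dt}{t^2}D_\eta=\frac23-\eta .
\end{equation}

We will repeatedly use a classical sign-change argument \cite{Karlin}. If $f$ changes sign once, at $s_0$, and $\psi$ is monotonic, then $[\psi(s)-\psi(s_0)]f(s)$ has a fixed sign. This compares $\int\psi f$ with $\psi(s_0)\int f$.

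\section{B-dependent Yukawa coupling and Polyakov loop potential}

We begin with a fixed mesonic potential, with $\lambda>0$ and minimum at $\sigma=f_\pi$. This is the vacuum value of $\sigma$ in scheme (A), and also in scheme (B) if $\mu$ is the vacuum quark mass. The coupling $g>0$ and the potential $\mathcal{U}$ may depend on $B$ and $T$ in any way.

For $B>0$, define $T_*$ by $J(0,T_*)=0$. With $\beta=eB/3\pi^2T^2$, Eqs.~(\ref{eq:J}) and (\ref{eq:Mellin}) give
\begin{equation}\label{eq:a}
J(0,T)=\frac{\pi^2T^2}{2}\left[a(\beta)+a(2\beta)-\frac43\right],\qquad
a(\beta)=\int_0^\infty\frac{dt}{t^2}(\beta t\coth\beta t-1)\,\Theta(t).
\end{equation}
Since $a$ increases from $0$ to $\infty$, the bracket has a single zero $\beta_*$. Thus
\begin{equation}
T_*=\kappa\sqrt{eB},\qquad \kappa=(3\pi^2\beta_*)^{-1/2}.
\end{equation}

Our first result is the following. {\it In scheme (A), for every $g$ and every $\mathcal{U}$,
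\begin{equation}\label{eq:floor}
\sigma(B,T)>f_\pi\qquad\text{for all } T\leq\kappa\sqrt{eB}.
\end{equation}
The constant $\kappa$ cannot be increased, and $0.214<\kappa<0.235$. In scheme (B), $\sigma>f_\pi$ holds for $T^2\leq T_*^2-\mu^2/8$, provided that $T_*\geq\mu/2$.}

To prove it, note that $dV/d\sigma=V_{cl}'-2g^2\sigma\cN K$, and that $V_{cl}'\leq0$ on $(0,f_\pi]$. It is thus enough to show that $K>0$ for all $x>0$. By Eq.~(\ref{eq:PL}) and the monotonicity of $\Theta$, we need only consider $L=1$ at the highest temperature in question. Write
\begin{equation}
w\Theta-1=(1-\Theta)\left[\frac{w-1}{t^2}\cdot\frac{t^2\Theta}{1-\Theta}-1\right].
\end{equation}
By (ii) the bracket is strictly decreasing. At $T=T_*$ the integral $J(0,T_*)$ vanishes, so $w\Theta-1$ changes sign at a single point $s_0$, from positive to negative. Hence
\begin{equation}\label{eq:Jpos}
J(x,T_*)=\int_0^\infty\frac{ds}{s^2}\left(\ee^{-xs}-\ee^{-xs_0}\right)(w\Theta-1)>0\qquad(x>0),
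\end{equation}
which proves Eq.~(\ref{eq:floor}).

In scheme (B), let $T_1^2=T_*^2-\mu^2/8$, so that $T_1^2\geq T_*^2/2$. Using $w\geq1$, $\ee^{-xs}\geq1-xs$, Eq.~(\ref{eq:Mellin}) and Frullani's integral, we find
\begin{equation}
J(x,T_1)-J(x,T_*)\geq\int_0^\infty\frac{ds}{s^2}(1-xs)\left[\Theta(\pi^2T_1^2s)-\Theta(\pi^2T_*^2s)\right]
=\frac{\pi^2\mu^2}{12}-x\ln\frac{T_*^2}{T_1^2}.
\end{equation}
With Eq.~(\ref{eq:Jpos}), this gives $K(x,T_1)>\pi^2\mu^2/12+x\ln(x/2\mu^2)\geq(\pi^2/12-2/\ee)\mu^2>0$, as required.

For the optimality of $\kappa$, take scheme (A) with $L=1$ and $T>T_*$, so that $J(0,T)<0$. For small $g$, $J(g^2\sigma^2,T)$ is negative on $f_\pi\leq\sigma\leq2f_\pi$. For $\sigma\geq2f_\pi$, $V_{cl}'/\sigma$ exceeds a positive constant, while $J$ is bounded above. Hence $dV/d\sigma>0$ for all $\sigma\geq f_\pi$ when $g$ is small, and the minimum lies below $f_\pi$.

To locate $\kappa$, we use the continued fraction of $u\coth u$, which gives $u^2/(3+u^2/5)\leq u\coth u-1\leq u^2/3$. Jensen's inequality in the variable $t^2$ then yields
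\begin{equation}
\frac{I_0\beta^2}{3+\beta^2I_2/5I_0}\leq a(\beta)\leq\frac{I_0\beta^2}{3},\qquad I_n=\int_0^\infty dt\,t^n\Theta .
\end{equation}
By Eq.~(\ref{eq:Mellin}), $I_0=7\zeta(3)/4$ and $I_2=1905\,\zeta(7)/256$, so that $2.103<I_0<2.104$ and $I_2/5I_0<0.714$. The sum $a(\beta)+a(2\beta)$ is therefore below $1.333$ at $\beta^2=0.38$ and above $1.335$ at $\beta^2=0.54$. This gives $0.38<\beta_*^2<0.54$ and the stated range of $\kappa$.

As an illustration, $T_*$ exceeds $160$~MeV for all $eB\geq0.56$~GeV$^2$, and $214$~MeV at $eB=1$~GeV$^2$. At the latter field, scheme (B) with $\mu=307$~MeV has $\sigma>f_\pi$ up to at least $184$~MeV. On the lattice, the condensate at this field is below its vacuum value already at $T\approx160$~MeV \cite{Bali2}. No combination of $g(B,T)$ and $T_0(B)$ can repair this, and neither can a first-order transition or another form of $\mathcal{U}$.

Our bounds concern the order parameter itself, rather than the peak of $|\partial\sigma/\partial T|$ used in Ref.~\cite{FMS}. An arbitrary $\mathcal{U}$ can make $L$ jump, and so produce a peak, at any temperature. Equation~(\ref{eq:floor}) shows that such a peak below $T_*$ does not signal chiral restoration.

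In the chiral limit, schemes (A) and (B) both give
\begin{equation}\label{eq:origin}
G(0,T)=\frac{m^2}{2g^2}-\cN J_L(0,T).
\end{equation}
The symmetric point is thus unstable below $T_*$ whenever $m^2\leq0$, whatever $\lambda$ and $\mu$ may be. The sign of $m^2$ also accounts for the regulator dependence found in Ref.~\cite{ANT}. In any scheme, a continuous transition of the QM model occurs at $\cN K(0,T_c)=m^2/2g^2$, and $K$ decreases with $T$. So $T_c$ falls with $g$ when $m^2<0$. It rises with $g$ when $m^2>0$, as required by the vacuum fit at a large cutoff.

\section{B-dependent mesonic potential in the PQM and PNJL models}

We now allow $m^2$, $\lambda$, $h$ and $g$ to be arbitrary functions of $B$, independent of $T$. The potential $\mathcal{U}$ remains arbitrary. Let $M_0=g\sigma_0>0$ be the constituent mass at $T=0$ in the given field, and let $x_0=M_0^2$. Then {\it
\begin{equation}\label{eq:melt}
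M^2(B,T)\geq M_0^2-CT^2 ,
\end{equation}
where $C=\pi^2\ee^{1-2\gamma}$ in scheme (B), and $C=\pi^2$ in schemes (C) and (D). In (B) we assume only that $M_0$ is a local minimum. In (C) and (D) we assume $\lambda\geq0$, and in (D) also $\Lambda\geq\sqrt2\min(\pi T,M_0)$.}

For $T>0$ it suffices to show that $G(x,T)<0$ for $0<x\leq x_0-CT^2$, since $V$ then has no minimum with $0\leq x<x_0-CT^2$. We set $y=x_0-x$ and denote $x$ derivatives by primes.

In scheme (B) we have $G(x_0,0)=0$, and the curvature mass $m_\sigma^2=\partial_\sigma^2V=4g^2x_0G'(x_0,0)$ is nonnegative. Since $W$ is concave, it lies below its tangent at $x_0$:
\begin{equation}
W(x)\leq\cN\left[K(x_0,0)-yK'(x_0,0)\right]-\frac{y\,m_\sigma^2}{4g^2x_0}.
\end{equation}
The second derivative $K''(x,0)=\int_0^\infty ds\,w\,\ee^{-xs}$ does not depend on $\mu$. Integrating it twice gives
\begin{equation}
K(x,0)-K(x_0,0)+yK'(x_0,0)=\int_0^\infty\frac{ds}{s^2}\,w\,\ee^{-xs}\left[1-(1+ys)\ee^{-ys}\right].
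\end{equation}
Adding the thermal part from Eq.~(\ref{eq:J}), we obtain
\begin{equation}\label{eq:master}
G(x,T)\leq-\frac{y\,m_\sigma^2}{4g^2x_0}+\cN\int_0^\infty\frac{ds}{s^2}\,w\,\ee^{-xs}\left[(1+ys)\ee^{-ys}-\theta_L(s)\right],
\end{equation}
with equality for $h=0$. Let $\eta_*=\ee^{1-2\gamma}<1$ and $y\geq\eta_*\pi^2T^2$. By Eq.~(\ref{eq:PL}), the bracket is at most $D_{\eta_*}(\pi^2T^2s)$. This function changes sign once, from negative to positive, and its integral against $ds/s$ vanishes by Eq.~(\ref{eq:Dint}). The remaining weight $w\,\ee^{-xs}/s$ is strictly decreasing. The integral in Eq.~(\ref{eq:master}) is therefore negative, which proves the claim.

In schemes (C) and (D), $W$ is nondecreasing and $K(x,0)$ is decreasing. We show below that
\begin{equation}\label{eq:shift}
K(x,T)>K(x+\pi^2T^2,0).
\end{equation}
For $y\geq\pi^2T^2$ this gives $G(x,T)<W(x_0)-\cN K(x_0,0)=0$, as required.

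In scheme (C), Eq.~(\ref{eq:shift}) follows at once from Eq.~(\ref{eq:PL}) and (i). In scheme (D) there is nothing to prove unless $\pi T<M_0$, so we may assume $\Lambda^2\geq2\pi^2T^2$. The difference of the two sides of Eq.~(\ref{eq:shift}) is at least
\begin{equation}
\int_0^\infty\frac{ds}{s^2}\,\ee^{-xs}\left[(w-1)(\Theta-\ee^{-t})+R\,(1-\ee^{-t})-(1-\Theta)\right],
\end{equation}
with $R\geq R_2(t)\equiv1-(1+2t)\ee^{-2t}$. By (i), it remains to check that $R_2(1-\ee^{-t})>1-\Theta$. For $t\geq1$,
\begin{equation}
1-R_2(1-\ee^{-t})\leq\left(1+\frac3\ee\right)\ee^{-t}<\frac{4}{\sqrt\pi}\,\ee^{-t}<\Theta .
\end{equation}
For $t\leq1$ we use that $R_2/t^2$ and $(1-\ee^{-t})/t$ are decreasing, and that $z^3\ee^{-z}\leq27\ee^{-3}$. These give
\begin{equation}
R_2(1-\ee^{-t})\geq(1-3\ee^{-2})(1-\ee^{-1})\,t^3>0.37\,t^3,\qquad 1-\Theta<2\xi<0.18\,t^3 .
\end{equation}
This completes the proof of Eq.~(\ref{eq:melt}). In the chiral limit of the renormalized model it implies
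\begin{equation}\label{eq:tau}
T_c(B)\geq\tau M_0(B),\qquad\tau=\frac{\ee^{\gamma-1/2}}{\pi}\simeq0.344 .
\end{equation}

Let us now ask which transition lines can be obtained. We take scheme (B) with $L=1$. At each $B$ we choose positive values of $M_0$, $\sigma_0$ and $m_\sigma$. They fix $g=M_0/\sigma_0$, and determine $m^2$ and $\lambda$ through two linear equations. As in Eq.~(\ref{eq:melt}), we place no condition on the sign of $\lambda$.

For $T>0$, the function $G$ increases with $T$ and satisfies $G(x_0,T)>0$. It is strictly concave in $x$, because $K''=\int_0^\infty ds\,w\,\Theta\,\ee^{-xs}>0$. If $h>0$, then $G\to-\infty$ as $x\to0$. There is then exactly one minimum, a simple zero of $G$ in $(0,x_0)$, and it is analytic in $T$. If $h=0$, there is such a zero as long as $G(0,T)<0$, and concavity forces it to reach the origin continuously. The transition is thus a crossover or is continuous, for all these couplings. This extends the observation \cite{Skokov10,RTG} that the Dirac sea removes the first-order transition of scheme (A).

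For $h=0$, setting $x=0$ in Eq.~(\ref{eq:master}) shows that $T_c$ is the unique solution of
\begin{equation}\label{eq:sum}
\frac{m_\sigma^2}{4g^2}=\cN S(T_c),\qquad
S(T)=\int_0^\infty\frac{ds}{s^2}\,w(s)\,D_\eta(\pi^2T^2s),\qquad\eta=\frac{M_0^2}{\pi^2T^2}.
\end{equation}
Here $S$ increases with $T$, is negative at $T=\tau M_0$, and tends to $\infty$. This sum rule has two consequences.

First, {\it any positive functions $T_c(B)$ and $\sigma_0(B)$ can be realized together}. Choose $M_0^2<2\pi^2T_c^2/3$. Since $w$ is nondecreasing, (iii) and Eq.~(\ref{eq:Dint}) give $S(T_c)\geq\pi^2T_c^2\,w(s_0)(\frac23-\eta)>0$, where $s_0$ is the zero of $D_\eta$. Equation~(\ref{eq:sum}) then defines a positive $m_\sigma^2$. In particular, catalysis at $T=0$ is compatible with a decreasing $T_c$ and a continuous transition. By Eq.~(\ref{eq:origin}), the price is that $m^2(B)$ becomes positive exactly where $T_c(B)$ drops below $\kappa\sqrt{eB}$.

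Second, {\it if $M_0$ and $m_\sigma/g$ are held fixed, $T_c(B)$ decreases strictly and tends to $\tau M_0$ as $B\to\infty$}. Indeed, $B\,\partial_Bw=\epsilon(s)\,w$, with $\epsilon=d\ln w/d\ln s>0$. The function $\ln(u\coth u)$ is convex in $\ln u$, since its derivative is $1-2u/\sinh2u$. Sums preserve log-convexity, so $\epsilon$ is increasing. At $T=T_c$ we have $\eta<1$, and (iii) gives $B\,\partial_BS\geq\epsilon(s_0)S>0$. Hence $T_c$ decreases with $B$. At fixed $T$, dominated convergence and Eq.~(\ref{eq:Dint}) give $S/eB\to\frac12\ln(\eta_*/\eta)$, which is positive for every $T>\tau M_0$. This proves the limit, and shows that the constant in Eq.~(\ref{eq:tau}), and hence $C$ in scheme (B), is optimal.

For example, with $M_0=307$~MeV one can start from $T_c(0)=155$~MeV. The transition temperature then falls monotonically toward $\tau M_0\simeq106$~MeV, while $\sigma_0(B)$ follows any prescribed increasing function.

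\section{B-dependent couplings with pion fluctuations}

To go beyond mean field, we use the proper-time renormalization group flow of the potential \cite{SW}. We keep the quark and pion loops and omit the loop of the radial mode, as in the large-$N$ truncation of Ref.~\cite{Grossi}. As in Refs.~\cite{Skokov12,ANT}, the Polyakov loop is a background field, and the pions share one curvature mass. With $\rho=\sigma^2$ and $p=2\,\partial_\rho U_k$, the flow of the chirally symmetric part of the potential reads
\begin{equation}\label{eq:flow}
\partial_kU_k=\frac{1}{32\pi^2}\int_0^\infty\frac{ds}{s^3}\,r_k(s)\left[n(s)\,\theta_b(s)\,\ee^{-sp}-4N_cN_f\,w\,\theta_L\,\ee^{-sg^2\rho}\right].
\end{equation}
The factor $n=1+2eBs/\sinh(eBs)\leq3$ counts the neutral pion and the Landau levels of the charged ones, and $\theta_b=\sum_{j\in\mathbb{Z}}\ee^{-j^2/4sT^2}$. We take $r_k=-\partial_k[\Gamma(\frac52,sk^2)/\Gamma(\frac52)]$ \cite{SW}. Apart from convergence, we use only that $r_k>0$ and $\int_0^\Lambda dk\,r_k\leq1$.

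Differentiating Eq.~(\ref{eq:flow}) with respect to $\rho$ gives a first-order equation for $p$. As usual at large $N$ \cite{TL}, it is solved along its characteristics,
\begin{align}
\frac{d\rho}{dk}&=P_T(k,p)\equiv\frac{1}{16\pi^2}\int_0^\infty\frac{ds}{s^2}\,r_k\,n\,\theta_b\,\ee^{-sp},\\
\frac{dp}{dk}&=Q_T(k,\rho)\equiv2g^2\cN\int_0^\infty\frac{ds}{s^2}\,r_k\,w\,\theta_L\,\ee^{-sg^2\rho}.
\end{align}
The equilibrium state is the endpoint of the characteristic that satisfies
\begin{equation}\label{eq:bc}
p\sqrt\rho=h,\quad p\geq0\quad\text{at } k=0,\qquad\qquad p=m^2+\lambda\rho\quad\text{at } k=\Lambda .
\end{equation}
Both $P_T$ and $Q_T$ are positive and strictly decreasing in their second argument.

In this truncation, {\it for arbitrary field-dependent couplings with $\lambda\geq0$ and for every Polyakov loop,
\begin{equation}\label{eq:rg}
M^2(B,T)\geq M_0^2-\left(\pi^2+\frac{g^2}{4}\right)T^2 .
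\end{equation}}

To see this, let $(\rho_T,p_T)$ and $(\rho_0,p_0)$ be the characteristics at temperature $T$ and at zero temperature, with $\rho_0(0)>0$. Define $\tilde\rho=\rho_T+\delta$, where
\begin{equation}
\delta(k)=\frac{\pi^2T^2}{g^2}+\int_k^\Lambda dk'\left[P_T(k',0)-P_0(k',0)\right].
\end{equation}
Since $\int_0^\infty ds\,(\theta_b-1)/s^2=4\pi^2T^2/3$, we have $\delta(0)\leq(\pi^2/g^2+1/4)T^2$. Along the flow $p_T\geq0$, so the thermal part of $P_T$ is at most its value at $p=0$. Equation~(\ref{eq:PL}) and (i) give $Q_T(k,\rho)\geq Q_0(k,\rho+\pi^2T^2/g^2)$. Hence
\begin{equation}
\frac{d\tilde\rho}{dk}\leq P_0(k,p_T),\qquad\frac{dp_T}{dk}\geq Q_0(k,\tilde\rho).
\end{equation}

Suppose that $\tilde\rho(0)<\rho_0(0)$. The condition at $k=0$ then implies $p_T(0)\geq p_0(0)$. As long as $\tilde\rho<\rho_0$, the difference $p_T-p_0$ increases strictly and is therefore positive. In turn, $\rho_0-\tilde\rho$ cannot decrease. Both inequalities thus persist up to $k=\Lambda$, where $\rho_T<\rho_0$ and $p_T>p_0$. This contradicts the last condition in Eq.~(\ref{eq:bc}), since $\lambda\geq0$. We conclude that $\rho_T(0)\geq\rho_0(0)-\delta(0)$, which is Eq.~(\ref{eq:rg}).

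Let $T_{1/2}$ be the lowest temperature at which $M\leq M_0/2$, the criterion used at the physical point in Ref.~\cite{ANT}. Equations~(\ref{eq:melt}) and (\ref{eq:rg}) imply
\begin{equation}\label{eq:half}
T_{1/2}(B)\geq\sqrt{\frac{3}{4C}}\;M_0(B).
\end{equation}

Consider first constant chiral couplings, with only $\mathcal{U}$ depending on $B$. If $\rho_0(0)$ stayed bounded along a sequence $B\to\infty$, so would $\rho_0(k)$, because $n\leq3$. Since $w\geq eBs/2$, the integral $\int_0^\Lambda dk\,Q_0$ would then diverge, while $p_0(\Lambda)=m^2+\lambda\rho_0(\Lambda)$ remains bounded. This is impossible, so $M_0$ and $T_{1/2}$ tend to infinity for every Polyakov loop potential. Within our truncation, this is the analytic counterpart of the numerical result for $T_0(B)$ in Ref.~\cite{ANT}.

Consider next arbitrary couplings, and suppose that the field lowers neither the constituent mass nor $\sigma_0$ at zero temperature. With the vacuum values of Ref.~\cite{FMS}, this means $M_0\geq307$~MeV and $\sigma_0\geq93$~MeV. The resulting bounds are collected in Table~\ref{tab}. All of them lie above the lattice estimate $(63\pm5)$~MeV at $eB=9$~GeV$^2$ \cite{DElia}. A model in which half of the condensate is lost by $68$~MeV must have $M_0\leq229$~MeV in scheme (B), and $M_0\leq247$~MeV in schemes (C) and (D).

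\begin{table}
\caption{Lower bounds on $T_{1/2}$ from Eq.~(\ref{eq:half}), valid at every $B$ if $M_0\geq307$~MeV. The last column also assumes $\sigma_0\geq93$~MeV. Scheme (D) assumes $\Lambda\geq380$~MeV.}
\begin{tabular}{l||c|c|c}
\hline
Model & Renormalized (B) & Cutoff (C), (D) & Flow with pions\\ \hline
$C$ & $\pi^2\ee^{1-2\gamma}$ & $\pi^2$ & $\pi^2+g^2/4$\\
Bound on $T_{1/2}$ [MeV] & 91 & 84 & 74\\ \hline
\end{tabular}
\label{tab}
\end{table}

\section{Conclusions}

We have found two obstructions to inverse magnetic catalysis in local chiral models. In the model of Ref.~\cite{FMS}, the quark loop keeps the condensate above its vacuum value up to $T=\kappa\sqrt{eB}$, for every Yukawa coupling and every Polyakov loop potential. This excludes the lattice behavior for all $eB\geq0.56$~GeV$^2$. At weaker fields a limited decrease of $T_c$ remains possible, as seen in Refs.~\cite{FMS,ANT}.

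The first obstruction can be evaded by a positive mesonic mass term, which is also how NJL models with a running coupling escape it. The second, $M^2(B,T)\geq M^2(B,0)-CT^2$, holds for any field dependence of the couplings once the Dirac sea is included. A moderate fall of $T_c$ is compatible with a constant constituent mass, but the fall reported at $9$~GeV$^2$ is not. A decreasing mass, which was an input in Ref.~\cite{EM}, is thus eventually necessary in these models.

Our results assume a homogeneous condensate with a common mass for the two flavors. Beyond mean field they cover the pion loops of a proper-time flow, and we have no proof that includes the radial mode or wave function renormalization. The second bound also requires couplings that do not depend on $T$ or on the Polyakov loop. It therefore does not apply to thermo-magnetic couplings \cite{Ayala}. Nor does it apply to nonlocal interactions, which can give inverse catalysis with fixed parameters \cite{Pagura,FP}. A chiral model that keeps a heavy constituent quark at strong fields and still follows the lattice must give up at least one of these assumptions.

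\end{document}
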